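\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\di}{\operatorname{dist}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\bf [#1]}}

\begin{document}
\title{\sffamily Sharp convergence rates for projection algorithms applied to semi-algebraic convex sets}
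\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine the worst-case convergence rate of the cyclic projection algorithm for closed convex sets in $\RR^n$ described by polynomial inequalities of degree at most $d$. For $n,d\ge2$ the rate is $k^{-1/(2d^{n-1}-2)}$, and this exponent is attained. The polynomials need not be convex and their number plays no role. For two sets at a positive, attained distance the sharp rate is $k^{-1/(d^{n-1}-2)}$. This is also the sharp rate of the Douglas--Rachford algorithm for intersecting sets defined by convex polynomials. These results answer both open questions of Borwein, Li and Yao.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:} Primary 41A25, 90C25; Secondary 14P10, 90C31.

\noindent{\bfseries Keywords:} Cyclic projection algorithm, Douglas--Rachford algorithm, convex polynomial, H\"olderian regularity, {\L}ojasiewicz exponent, semi-algebraic convex set.

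\section{Introduction}

The convex feasibility problem asks for a point of $C:=\bigcap_{i=1}^mC_i$, where $C_1,\dots,C_m\subseteq\RR^n$ are closed convex sets. Write $P_i$ for the Euclidean projection onto $C_i$ and read the index $i$ modulo $m$. From a starting point $x_0$, the \emph{cyclic projection algorithm} generates
\begin{equation}\label{cyc}
x_k:=P_kx_{k-1},\qquad k=1,2,\dots
\end{equation}
If $C\ne\varnothing$, this sequence converges to a point of $C$ \cite{Bregman}, and it does so linearly when the intersection is regular \cite{GPR}.

Borwein, Li and Yao \cite{BLY} obtained a rate without regularity for \emph{basic semi-algebraic convex sets}, that is, sets $\{x\mid g_1(x)\le0,\dots,g_\gamma(x)\le0\}$ with convex polynomials $g_j$. If the degrees are at most $d$, with $d>1$, their main theorem gives
\begin{equation}\label{old}
\|x_k-x_\infty\|=O(k^{-1/p}),\qquad p=\min\Big\{(2d-1)^n-1,\ 2\tbinom{n-1}{[(n-1)/2]}d^n-2\Big\}.
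\end{equation}
They asked for the tight exponent, and for a rate for the Douglas--Rachford algorithm.

Finer information is available in special cases. For convex quadratic systems \cite{WP} and linear matrix inequalities \cite{Sturm} there are error bounds with exponent $2^{-s}$, where $s$ is a singularity degree; the latter were applied to alternating projections in \cite{DLW}. Exact rates were computed in \cite{BDNP} for a line and an epigraph in the plane, and in \cite{OSW} for a line and a set defined by one or two polynomials. For nonconvex polynomials, the exponents of \cite{LMP,LMNP} deteriorate with the number of inequalities. The error bound of \cite{BM} is independent of that number and has exponent $1/d^{O(n^2)}$. For the Douglas--Rachford algorithm on basic semi-algebraic convex sets, Borwein, Li and Tam \cite{BLT} proved a rate with an unspecified exponent, and an explicit rate for a damped variant. To our knowledge, \eqref{old} has remained the best bound for general $n$ and $d$. This leaves the following question.
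\begin{quote}\emph{What is the exact worst-case rate, and is convexity of the polynomials needed for it?}\end{quote}

We show that the worst-case rate is $k^{-1/p}$ with
\[
p=2d^{n-1}-2,
\]
and that only the sets, not the polynomials, have to be convex (Theorems~\ref{main} and~\ref{sharp}). For $(n,d)=(2,2),(3,2),(3,4)$ this lowers $p$ from $6,26,254$ to $2,6,30$. For basic semi-algebraic convex sets the same rate holds for convergence to a limit cycle when $C=\varnothing$, and $n-1$ may be replaced by the number of non-affine inequalities if that is smaller. For two disjoint sets (Theorem~\ref{disjoint}) and for the Douglas--Rachford algorithm (Theorem~\ref{DR}) the sharp value is $p=d^{n-1}-2$.

The passage from H\"olderian regularity to a rate follows \cite{GPR,BLY}. The main new ingredient is Lemma~\ref{isolated}, which takes the place of the effective {\L}ojasiewicz inequalities, such as Koll\'ar's \cite{Kollar}, used in \cite{BLY}. It combines convexity with the classical device of weighted initial forms.

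Section~\ref{s:aux} fixes notation and lists the facts we use. Section~\ref{s:hol} establishes H\"olderian regularity with the optimal exponent, and Section~\ref{s:main} derives the rates. Section~\ref{s:ex} contains the matching examples. We close with some open questions.

\section{Preliminaries and auxiliary results}\label{s:aux}

The relative interior, interior and boundary of $D$ are $\ri D$, $\inte D$ and $\bd D$. The projection onto a closed convex set $D$ is $P_D$, and its normal cone at $x$ is $N_D(x)$. Standard convex analysis is used as in \cite{Rock}. We write $\varphi\lesssim\psi$ if $\varphi\le c\psi$ for a constant $c$ that does not depend on the variable point or the iteration counter. If $\psi\ge0$ is bounded and $a\ge b>0$, then $\psi^a\lesssim\psi^b$; we use this without comment. Numbered results of \cite{BLY} refer to its arXiv version.

\subsection{Notation and facts on convex sets and polynomials}

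\begin{fact}[See {\cite[Corollary 3]{BBLi}}]\label{linreg}
Let $D_1,\dots,D_m\subseteq\RR^n$ be closed convex sets with a common point that lies in $\ri D_i$ for every non-polyhedral $D_i$. Then $\di(x,\bigcap_iD_i)\lesssim\max_i\di(x,D_i)$ on every bounded set.
\end{fact}

\begin{fact}[See {\cite[Facts 2.1 and 2.3]{BLY}}]\label{rigid}
If a convex polynomial $g$ is constant on a nonempty convex set $D$, then $g(x+v)=g(x)$ for all $x\in\RR^n$ and $v\in\spa(D-D)$.
\end{fact}

\begin{fact}[Belousov; see {\cite[Theorem 3]{BK}}]\label{belousov}
A convex polynomial that is bounded below on a nonempty basic semi-algebraic convex set attains its infimum there.
\end{fact}

Applying Fact~\ref{belousov} to $\|Mx-y\|^2$ shows that the image of such a set under a linear map $M$ is closed.

\subsection{Notation and facts on semi-algebraic sets}

\begin{definition}
A set \emph{has degree at most $d$} if it is a finite union of sets, each defined by finitely many inequalities $f\le0$ or $f<0$ with polynomials $f$ of degree at most $d$.
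\end{definition}

This property is preserved by finite intersections, products and preimages under affine maps. In particular it passes to sections by affine subspaces. The boundary of such a set is covered by the zero sets of the nonzero polynomials in its description, because elsewhere all signs are locally constant. Besides the sets of \cite{BLY}, the class contains second-order cones ($d=2$) and spectrahedra given by $d\times d$ matrices.

\begin{fact}[Growth dichotomy; see \cite{DM}]\label{growth}
A semi-algebraic function $\varphi\colon\,]0,t_0]\to\RR$ either vanishes for all small $t$, or satisfies $t^{-\alpha}\varphi(t)\to c$ as $t\downarrow0$ for some $\alpha\in\mathbb Q$ and $c\neq0$.
\end{fact}

The functions to which we apply this are semi-algebraic by the Tarski--Seidenberg theorem.

\subsection{Notation and facts for projection methods}

For the rest of the paper,
\[
\boxed{\begin{aligned}
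&C_1,\dots,C_m\subseteq\RR^n\text{ are nonempty closed convex sets of degree at most }d,\\
&C:=\textstyle\bigcap_{i=1}^mC_i,\qquad Q:=d^{\,n-1},\qquad q:=\max\{Q,2\}.
\end{aligned}}
\]
We say that $(x_k)$ \emph{converges at the rate $k^{-1/p}$} if it has a limit $x_\infty$ and $\|x_k-x_\infty\|\lesssim k^{-1/p}$. For $p\le0$ this is to be read as linear convergence: $\|x_k-x_\infty\|\lesssim r^k$ for some $r\in\,]0,1[$.

Let $D$ be closed and convex, $x,z\in\RR^n$ and $v:=z-P_Dz$. Expanding the square and using $\ip{x-P_Dx}{P_Dx-P_Dz}\ge0$ gives
\begin{equation}\label{proj}
\|x-z\|^2-\|P_Dx-P_Dz\|^2\ge\|x-P_Dx-v\|^2+2\ip{v}{P_Dz-P_Dx},
\end{equation}
and the last term is nonnegative. A sequence is \emph{Fej\'er monotone} with respect to $F$ if its distance to each point of $F$ is nonincreasing.

\begin{fact}[See {\cite[Section 3]{BLT}} and {\cite[Lemma 4.1]{BLY}}]\label{rate}
Let $(x_k)$ be Fej\'er monotone with respect to a nonempty closed convex set $F$, and let $s\ge2$. If
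$\di^s(x_k,F)\lesssim\di^2(x_k,F)-\di^2(x_{k+1},F)$,
then $(x_k)$ converges to a point of $F$ at the rate $k^{-1/(s-2)}$.
\end{fact}

\section{H\"olderian regularity for semi-algebraic convex sets}\label{s:hol}

Our goal is the estimate $\di(x,C)\lesssim\max_i\di(x,C_i)^{1/Q}$. We first study how the slices $K_t:=\{x\mid(t,x)\in K\}$ of a single convex set $K$ approach $K_0$. The key case is that of a one-point slice.

\begin{lemma}[One-point slice]\label{isolated}
Let $K\subseteq[0,\infty[\,\times\RR^n$ be a compact convex set of degree at most $d$, with $n\ge1$ and $K_0=\{0\}$. Then, for $(t,x)\in K$:
\begin{enumerate}
\item[\rm(i)] $\|x\|\lesssim t^{1/d^n}$;
\item[\rm(ii)] $|\ip ux|\lesssim t^{1/d}$ for some fixed $u\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $K\neq\{(0,0)\}$. Take $(t_0,\bar x)\in\ri K$, so that $t_0>0$. The shear $(t,x)\mapsto(t,x-t\bar x/t_0)$ affects neither hypotheses nor conclusions, so let $\bar x=0$. Then $\spa K=\RR\times V$ for a subspace $V$. If $V\ne\RR^n$, then (ii) holds with $u\perp V$, and it suffices to prove (i) within $V$. Hence we assume $(t_0,0)\in\inte K$. By convexity,
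\begin{equation}\label{nest}
0\in\inte K_t\quad\text{and}\quad\lambda K_t\subseteq K_{\lambda t}\qquad(0<t\le t_0,\ 0<\lambda\le1).
\end{equation}
By compactness only small $t$ need be considered.

\step{Choice of weights} For $u\ne0$ let $h_u(t):=\max_{x\in K_t}|\ip ux|$. This semi-algebraic function is positive, and it tends to $0$ with $t$ because $K$ is compact and $K_0=\{0\}$. By Fact~\ref{growth} there is a rational $\ord u>0$ such that $t^{-\ord u}h_u(t)$ has a positive finite limit. Put $\ord0:=\infty$. Since $h_u(t)$ is a norm in $u$, the sets $\{u\mid\ord u\ge a\}$ form a chain of subspaces. Choose an orthonormal basis $e_1,\dots,e_n$ such that each of these subspaces is spanned by basis vectors, use it as coordinate system, and put $\alpha_j:=\ord e_j$. Then
\begin{equation}\label{adapt}
|x_j|\lesssim t^{\alpha_j}\ \text{ on }K,\qquad \ord u=a\ \text{ whenever }\ 0\ne u\in\spa\{e_j\mid\alpha_j=a\}.
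\end{equation}
We must show that $\min_j\alpha_j\ge d^{-n}$ and $\max_j\alpha_j\ge1/d$.

\step{The rescaled slices converge to a convex body} Let $\Lambda_t:=\operatorname{diag}(t^{\alpha_1},\dots,t^{\alpha_n})$ and $G_t:=\Lambda_t^{-1}K_t$. These sets are uniformly bounded. The support function of $G_t$ at any given vector is a bounded semi-algebraic function of $t$, so it converges as $t\downarrow0$. Therefore $G_t$ converges in the Hausdorff metric to a compact convex set $G$, and $0\in G$.

We claim that $\inte G\ne\varnothing$. Otherwise some $u\ne0$ is orthogonal to $G$. By \eqref{nest} we have $\lambda\Lambda_\lambda^{-1}G_t\subseteq G_{\lambda t}$, hence $\lambda\Lambda_\lambda^{-1}G\subseteq G$. So
\[
\textstyle\sum_ju_jx_j\lambda^{1-\alpha_j}=0\qquad(x\in G,\ 0<\lambda\le1).
\]
Distinct powers of $\lambda$ are linearly independent, so each $u^a:=\sum_{\alpha_j=a}u_je_j$ is orthogonal to $G$. But for $u^a\ne0$, \eqref{adapt} gives $\max_{x\in G}|\ip{u^a}x|=\lim_{t\downarrow0}t^{-a}h_{u^a}(t)>0$, a contradiction.

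\step{Initial forms cover the boundary} Let $f_1,\dots,f_s$ be nonzero polynomials of degree at most $d$ whose zero sets cover $\bd K$. Give the monomial $t^bx^\beta$ the weight $b+\ip\alpha\beta$. Let $\mu_i$ be the least weight occurring in $f_i$, and let $p_i(x)$ be the sum of the terms of that weight, evaluated at $t=1$. In these terms $\beta$ determines $b$, so there is no cancellation and $p_i\ne0$. Moreover $t^{-\mu_i}f_i(t,\Lambda_tx)\to p_i(x)$ uniformly on bounded sets.

Let $x\in\bd G$. For small $t$, any given ball about $x$ meets both $G_t$ and its complement, hence meets $\bd G_t$. So there are $t_k\downarrow0$ and $x^k\to x$ with $(t_k,\Lambda_{t_k}x^k)\in\bd K$. Some $f_i$ vanishes at infinitely many of these points, and then $p_i(x)=0$. Thus
\[
\bd G\subseteq Z:=\{x\mid p_1(x)\cdots p_s(x)=0\}.
\]

\step{Boundedness determines the weights} Let $E$ be the set of differences $\beta-\beta'$, where $x^\beta$ and $x^{\beta'}$ occur in the same $p_i$. By construction,
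\begin{equation}\label{integer}
\ip\alpha{\beta-\beta'}\in\mathbb Z\qquad(\beta-\beta'\in E).
\end{equation}
We claim that $E$ spans $\RR^n$. Suppose that $\omega\ne0$ is orthogonal to $E$. Since $G$ has interior points, there is $x\in G\setminus Z$ with no zero coordinate. Along the curve $\sigma\mapsto(e^{\sigma\omega_1}x_1,\dots,e^{\sigma\omega_n}x_n)$, $\sigma\in\RR$, each $p_i$ is merely multiplied by an exponential. So the curve avoids $Z$, never meets $\bd G$, and stays in $G$. This is impossible, as the curve is unbounded.

\step{A determinant bound} Let $M$ be an invertible matrix whose $n$ rows $\beta-\beta'$ lie in $E$. Each $\beta$ and $\beta'$ lies in the simplex with vertices $0,de_1,\dots,de_n$, and the determinant is affine in each of these $2n$ points separately. Hence $|\det M|\le d^n|\det M_0|$ for some matrix $M_0$ whose rows are differences of vectors from $\{0,e_1,\dots,e_n\}$. Such a matrix has determinant $0$ or $\pm1$. Indeed, if some row has at most one nonzero entry, expand along it and use induction; otherwise all row sums vanish. So $|\det M|\le d^n$.

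By \eqref{integer}, $M\alpha\in\mathbb Z^n$. Cramer's rule shows that $\alpha_j|\det M|$ is an integer, and it is positive. Thus $\alpha_j\ge d^{-n}$, which proves (i).

Finally, suppose that all $\alpha_j<1/d$. Then $0\le\ip\alpha\beta<1$ for every exponent $\beta$ that occurs, and \eqref{integer} forces $\alpha\perp E$. This contradicts $\spa E=\RR^n$ and proves (ii).
\end{proof}

At the other extreme, a full-dimensional slice costs a single factor $d$.

\begin{lemma}[Full-dimensional slice]\label{full}
Let $K\subseteq[0,\infty[\,\times\RR^n$ be a compact convex set of degree at most $d$ with $\inte K_0\ne\varnothing$. Then $\di(x,K_0)\lesssim t^{1/d}$ for $(t,x)\in K$.
\end{lemma}

\begin{proof}
Assume that $K_0$ contains the closed ball of radius $r$ about $0$, and that $\|x\|\le R$ on $K$. Take nonzero polynomials $f_1,\dots,f_s$ of degree at most $d$ whose zero sets cover $\bd K\cap\{t>0\}$. After dividing by powers of $t$, we have $p_i:=f_i(0,\cdot)\ne0$. Fix a unit vector $e$ at which no top-degree form of a $p_i$ vanishes.

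Let $(t,x)\in K$ with $w:=\di(x,K_0)>0$, and put $\lambda:=w/(4R)$. For $0\le\sigma\le\lambda r$ let $y_\sigma:=(1-\lambda)x+\sigma e$. By convexity $((1-\lambda)t,y_\sigma)\in K$. Since $\|y_\sigma-x\|\le w/2$, we have $(0,y_\sigma)\notin K$. So $(t',y_\sigma)\in\bd K$ for some $t'\in\,]0,t]$, and therefore
\[
\min_i|p_i(y_\sigma)|\lesssim t\qquad(0\le\sigma\le\lambda r).
\]
As polynomials in $\sigma$, the $p_i(y_\sigma)$ have nonzero leading coefficients independent of $(t,x)$, and at most $sd$ complex roots in total. One of the $sd+1$ points $\sigma=j\lambda r/(sd)$, $0\le j\le sd$, is at distance at least $\lambda r/(2sd)$ from all these roots. There $w^d\lesssim\min_i|p_i(y_\sigma)|$, and the claim follows.
\end{proof}

The next lemma reduces sections of any codimension to one-parameter families.

\begin{lemma}\label{reduce}
Let $K\subseteq\RR^N$ be a compact convex set of degree at most $d$ containing $0$, and let $L$ be a linear subspace. There is a compact convex set $K'\subseteq[0,\infty[\,\times L$ of degree at most $d$, with $K'_0=K\cap L$, such that for each $x\in K$ some $(t,y)\in K'$ satisfies $t+\|x-y\|\lesssim\di(x,L)$.
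\end{lemma}

\begin{proof}
If $L$ meets $\ri K$, take $K':=\{0\}\times(K\cap L)$ and use Fact~\ref{linreg}. Otherwise fix $\bar x\in\ri K$ and let $K':=\{(t,y)\in\RR\times L\mid t\bar x+y\in K\}$. If $K'$ had a point with $t<0$, the segment from $\bar x$ to $t\bar x+y$ would cross $L$ in $\ri K$. So $t\ge0$ on $K'$. Fact~\ref{linreg}, applied to $K$ and $L+\RR\bar x$, gives $(t,y)\in K'$ with $\|x-t\bar x-y\|\lesssim\di(x,L)$. Then also $t\di(\bar x,L)=\di(t\bar x+y,L)\lesssim\di(x,L)$.
\end{proof}

\begin{theorem}[Error bound for affine sections]\label{section}
Let $K\subseteq\RR^N$ be a closed convex set of degree at most $d$, and let $L$ be an affine subspace of dimension $\ell$ that meets $K$. For $x$ in a bounded subset of $K$:
\begin{enumerate}
\item[\rm(i)] $\di(x,K\cap L)\lesssim\di(x,L)^{1/d^\ell}$;
\item[\rm(ii)] $\di(x,Y)\lesssim\di(x,L)^{1/d}$, where $Y$ is either $K\cap L$ or a fixed affine subspace of $L$ of dimension $\ell-1$.
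\end{enumerate}
\end{theorem}

\begin{proof}
Intersecting with a large cube, we may assume that $K$ is compact. Translate so that $0\in\ri F$, where $F:=K\cap L$. Let $V:=\spa F$ and $r:=\dim V$. Lemma~\ref{reduce} for the subspace $V$, together with Lemma~\ref{full}, gives
\begin{equation}\label{stepA}
\di(x,F)\lesssim\di(x,V)^{1/d}\ \text{ if }r\ge1,\qquad\text{while}\qquad\di(x,F)=\di(x,V)\ \text{ if }r=0.
\end{equation}
If $r=\ell$, this proves (i), and (ii) with $Y=F$.

Let $r<\ell$ and $W:=L\cap V^\perp$. Take $K'$ from Lemma~\ref{reduce} for the subspace $L$. Since $0\in\ri F$, there is $\lambda\in\,]0,1[$ such that $-\frac\lambda{1-\lambda}P_Vy\in F$ for all $(t,y)\in K'$. Convexity then gives
\[
(\lambda t,\lambda P_Wy)\in K'':=K'\cap(\RR\times W).
\]
As $K''_0=F\cap W=\{0\}$, Lemma~\ref{isolated} yields $\|P_Wy\|\lesssim t^{1/d^{\ell-r}}$, and $|\ip uy|\lesssim t^{1/d}$ for some nonzero $u\in W$. The second estimate gives (ii) with $Y=L\cap u^\perp$. The first gives $\di(x,V)\lesssim\di(x,L)^{1/d^{\ell-r}}$, and (i) follows from \eqref{stepA}.
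\end{proof}

\begin{theorem}[H\"olderian regularity]\label{holder}
Suppose that $C\ne\varnothing$, and let $\delta(x):=\max_i\di(x,C_i)$. On every bounded set,
\[
\di(x,C)\lesssim\delta(x)^{1/d^{n-1}}.
\]
Moreover, if $L$ is an affine subspace of dimension $\ell$ that meets $C$, then on every bounded set
\begin{equation}\label{withL}
\di(x,C\cap L)\lesssim\big(\delta(x)+\di(x,L)\big)^{1/d^\ell}.
\end{equation}
\end{theorem}

\begin{proof}
Let $K:=C_1\times\dots\times C_m$. The subspace $\Delta_L:=\{(y,\dots,y)\mid y\in L\}$ has dimension $\ell$. Theorem~\ref{section}(i), applied to $K$ and $\Delta_L$ at the point $(P_1x,\dots,P_mx)$, gives \eqref{withL}.

If $\bigcap_i\ri C_i\ne\varnothing$, the first claim follows from Fact~\ref{linreg}. Otherwise $\ri K$ misses $\Delta_{\RR^n}$; assume that $0\in C$. Separation gives $v_1,\dots,v_m$, not all zero, with $\sum_iv_i=0$ and $\ip{v_i}{\cdot}\le0$ on $C_i$. Hence $\ip{v_i}x\le\|v_i\|\delta(x)$ for every $i$. Since these inner products sum to zero, $|\ip{v_i}x|\lesssim\delta(x)$. Now apply \eqref{withL} with $L=v_i^\perp$ for some $v_i\neq0$.
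\end{proof}

For two sets lying on opposite sides of a hyperplane we shall need a refinement, in which the distance between the two points enters squared.

\begin{proposition}\label{depth}
Let $A,B\subseteq\RR^n$ be closed convex sets of degree at most $d$, and let $H$ be a hyperplane with $\varnothing\ne A\cap B\subseteq H$. For $a$ and $b$ in bounded subsets of $A$ and $B$,
\[
\di(a,A\cap B)\lesssim\eta^{1/q},\qquad\text{where }\ \eta:=\|a-b\|^2+\di(a,H)+\di(b,H).
\]
\end{proposition}

\begin{proof}
If $Q=1$, this follows from Theorem~\ref{holder}. So let $n,d\ge2$; then $q=Q$ and $\|a-b\|\lesssim\eta^{1/d}$. We may assume that the two bounded subsets contain a common point $c$. Apply Theorem~\ref{section}(ii) to $(A,H)$ and to $(B,H)$.

\emph{Case 1: the sets obtained are $A\cap H$ and $B\cap H$.} Then $a$, and hence $P_Ha$, is within $O(\eta^{1/d})$ of both. Theorem~\ref{holder} in the $(n-1)$-dimensional space $H$ gives $\di(P_Ha,A\cap B)\lesssim(\eta^{1/d})^{1/d^{n-2}}$. Since $\|a-P_Ha\|\le\eta$, the claim follows.

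\emph{Case 2: one of them is an affine subspace $Y$ of dimension $n-2$.} Then $\di(a,Y)\lesssim\eta^{1/d}$, and evaluation at $c$ shows that $c\in Y$. By \eqref{withL}, $\di(a,A\cap B\cap Y)\lesssim(\eta^{1/d})^{1/d^{n-2}}$.
\end{proof}

Finally we sharpen \cite[Corollary 3.4]{BLY}. The induction below is facial reduction, as used for quadratic systems by Wang and Pang \cite{WP}.

\begin{theorem}[Error bound for convex polynomial systems]\label{errorbound}
Let $g_1,\dots,g_\gamma$ be convex polynomials on $\RR^n$ of degree at most $d$, of which at most $\nu$ are not affine. Suppose that $S:=\{x\mid g_j(x)\le0\ \forall j\}\ne\varnothing$, and let $\eps(x):=\max\{0,g_1(x),\dots,g_\gamma(x)\}$. On every bounded set,
\[
\di(x,S)\lesssim\eps(x)^{1/d^{\min\{n,\nu\}}}.
\]
\end{theorem}

\begin{proof}
For the exponent $d^{-n}$, apply Theorem~\ref{section}(i) to $K=\{(t,x)\mid g_j(x)\le t\ \forall j\}$ and $L=\{0\}\times\RR^n$ at the point $(\eps(x),x)$. For the exponent $d^{-\nu}$ we use induction on $\nu$. Assume that $0\in S$ and $\|x\|\le R$.

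\emph{Case 1: some $\hat x\in S$ satisfies all non-affine inequalities strictly.} This covers $\nu=0$. By Fact~\ref{linreg}, some $y$ with $\|x-y\|\lesssim\eps(x)$ satisfies the affine inequalities, and then $\eps(y)\lesssim\eps(x)$. Moving from $y$ towards $\hat x$ by a fraction $O(\eps(y))$ of the way, we reach $S$. So $\di(x,S)\lesssim\eps(x)$.

\emph{Case 2: there is no such point.} By \cite[Theorem 21.2]{Rock}, $h:=\sum_j\lambda_jg_j\ge0$ on $\RR^n$ for some $\lambda_j\ge0$, with $\lambda_j>0$ for at least one non-affine $g_j$. The convex set $L:=h^{-1}(0)$ contains $S$. By Fact~\ref{rigid} it is a subspace, and $h$ is invariant under translations along $L$.

Let $x\notin L$ and write $x=P_Lx+re$ with $r=\di(x,L)$. The polynomial $\varphi(s):=h(sre)$ satisfies $0\le\varphi\le h(x)$ on $[0,1]$, so its coefficients are $O(h(x))$. Hence $h(Re)=\varphi(R/r)\lesssim h(x)r^{-d}$. By compactness, $h(Re)$ is bounded away from zero over unit vectors $e\perp L$. Thus $r^d\lesssim h(x)\lesssim\eps(x)$, and so $\eps(P_Lx)\lesssim\eps(x)^{1/d}$.

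On $L$, every $g_j$ with $\lambda_j>0$ is both convex and concave, hence affine. The induction hypothesis, applied in $L$ at the point $P_Lx$, completes the proof.
\end{proof}

\section{Convergence rate for the cyclic projection algorithm}\label{s:main}

Let $T:=P_m\cdots P_1$. Every point of $C$ is a fixed point of $T$, but fixed points may also exist when $C=\varnothing$. The product space description of cycles and the difference vectors used below go back to Bauschke, Borwein and Lewis \cite{BBLe}.

\begin{lemma}\label{cycle}
If every $C_i$ is a basic semi-algebraic convex set, then $T$ has a fixed point.
\end{lemma}

\begin{proof}
Let $K:=C_1\times\dots\times C_m$, and let $\Pi$ be the orthogonal projection onto $\Delta_{\RR^n}^\perp$. By the remark after Fact~\ref{belousov}, the convex set $\Pi K$ is closed. Define $M(c_1,\dots,c_m):=(c_i-c_{i-1})_{i=1}^m$, with $c_0:=c_m$. Then $M=M\Pi=\Pi M$, and $\|w\|^2\lesssim\frac12\|Mw\|^2=\ip{Mw}w$ on $\Delta_{\RR^n}^\perp$. So $w\mapsto P_{\Pi K}(w-\tau Mw)$ is a contraction of $\Pi K$ for small $\tau>0$. Write its fixed point as $\Pi c$ with $c\in K$. Then $\ip{Mc}{c'-c}\ge0$ for all $c'\in K$. This says that $c_i=P_ic_{i-1}$ for all $i$, so $Tc_m=c_m$.
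\end{proof}

Given a fixed point $z$ of $T$, put $z_0:=z$ and
\[
z_i:=P_iz_{i-1},\qquad v_i:=z_{i-1}-z_i,\qquad s_i:=z-z_i,\qquad D_i:=C_i+s_i.
\]
These objects are $m$-periodic in $i$. Let $D:=\bigcap_{i=1}^mD_i$, so that $z\in D$.

\begin{lemma}\label{fejer}
Let $(x_k)$ be given by \eqref{cyc} and put $y_k:=x_k+s_k$. For $k\ge1$ and $y\in D$ we have $y_k\in D_k$, $\ip{v_k}{y-z}=0$ and
\begin{equation}\label{descent}
\|y_{k-1}-y\|^2-\|y_k-y\|^2\ge\|y_k-y_{k-1}\|^2+2|\ip{v_k}{y_k-z}|.
\end{equation}
\end{lemma}

\begin{proof}
We have $v_i\in N_{D_i}(z)$ and $\sum_{i=1}^mv_i=0$. So the numbers $\ip{v_i}{y-z}$ are nonpositive with sum zero, and all of them vanish. Hence $v_i\in N_{D_i}(y)$, which means that $P_i(y-s_{i-1})=y-s_i$. Now apply \eqref{proj} to the set $C_k$ and the points $x_{k-1}$ and $y-s_{k-1}$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Cyclic convergence rate]\label{main}
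Let $C_1,\dots,C_m\subseteq\RR^n$ be nonempty closed convex sets of degree at most $d$, and let $(x_k)$ be given by \eqref{cyc}.
\begin{enumerate}
\item[\rm(i)] If $C\ne\varnothing$, then $(x_k)$ converges to some $x_\infty\in C$, and there are $M>0$ and $r\in\,]0,1[$ such that, for all $k\ge1$,
\[
\|x_k-x_\infty\|\le\begin{cases}M\,k^{-1/(2d^{n-1}-2)},&\text{if }n,d\ge2;\\ M\,r^k,&\text{if }n=1\text{ or }d=1.\end{cases}
\]
\item[\rm(ii)] More generally, if $T$ has a fixed point, then each of the $m$ sequences $(x_{km+i})_k$ converges at the rate $k^{-1/(2Q-2)}$.
\item[\rm(iii)] If the $C_i$ are defined by convex polynomials of degree at most $d$, then $T$ has a fixed point. If at most $\nu$ of these polynomials in total are not affine, then $d^{n-1}$ may be replaced by $d^{\min\{n-1,\nu\}}$ in {\rm(i)} and {\rm(ii)}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{fejer}, $(y_k)$ is Fej\'er monotone with respect to $D$, hence bounded. Put
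\[
\theta_k:=\di^2(y_{km},D)-\di^2(y_{(k+1)m},D).
\]
Summing \eqref{descent} over one cycle with $y=P_Dy_{km}$ gives
\begin{equation}\label{sweep}
\theta_k\ge\sum_{i=1}^m\Big(\|y_{km+i}-y_{km+i-1}\|^2+2|\ip{v_i}{y_{km+i}-z}|\Big).
\end{equation}
Since $y_{km+i}\in D_i$, the Cauchy--Schwarz inequality gives $\di^2(y_{km},D_i)\le m\theta_k$ for every $i$. Theorem~\ref{holder}, applied to the sets $D_i$, now yields $\di^{2Q}(y_{km},D)\lesssim\theta_k$. By Fact~\ref{rate}, $(y_{km})_k$ converges to a point of $D$ at the rate $k^{-1/(2Q-2)}$. By Fej\'er monotonicity, so does the whole sequence $(y_k)$. This proves (ii).

For (i), choose $z\in C$; then $s_i=0$ and $D=C$. For (iii), the fixed point is provided by Lemma~\ref{cycle}. If $g\le0$ is one of the inequalities defining $D_i$, then $\max\{g(x),0\}\lesssim\di(x,D_i)$ on bounded sets. So Theorem~\ref{errorbound} can be used in place of Theorem~\ref{holder}.
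\end{proof}

\subsection{Alternating projection algorithm}

For two intersecting sets, Theorem~\ref{main}(i) is already sharp. For disjoint sets the worst case is better.

\begin{theorem}[Convergence rate in the infeasible case]\label{disjoint}
Let $m=2$, and suppose that $\di(C_1,C_2)$ is positive and attained. (Attainment is automatic for basic semi-algebraic convex sets.) Then $(x_{2k+1})$ and $(x_{2k})$ converge to a pair of nearest points at the rate $k^{-1/(d^{n-1}-2)}$. In particular, they converge linearly if $d^{n-1}\le2$.
\end{theorem}

\begin{proof}
The parenthetical claim follows from Fact~\ref{belousov}. Let $z\in C_2$ be a point nearest to $C_1$. Then $Tz=z$ and $v_1=-v_2\ne0$, with $\|v_1\|=\di(C_1,C_2)$. By Lemma~\ref{fejer}, $D\subseteq H:=z+v_1^\perp$. Inequality \eqref{sweep} gives
\[
\|y_{2k}-y_{2k+1}\|^2+\|y_{2k+1}-y_{2k+2}\|^2+\di(y_{2k+1},H)+\di(y_{2k+2},H)\lesssim\theta_k.
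\]
Proposition~\ref{depth}, applied to $D_1$ and $D_2$, yields $\di(y_{2k},D)\lesssim\theta_k^{1/2}+\theta_k^{1/q}\lesssim\theta_k^{1/q}$. By Fact~\ref{rate} and Fej\'er monotonicity, $(y_k)$ converges to some $y\in D$ at the stated rate. The two limits are $y-v_1\in C_1$ and $y\in C_2$.
\end{proof}

\subsection{Douglas--Rachford algorithm}

Let $A,B\subseteq\RR^n$ be closed convex sets. In this subsection $C:=A\cap B\neq\varnothing$, and
\[
\boxed{z_0\in\RR^n,\qquad a_k:=P_Az_k,\qquad b_k:=P_B(2a_k-z_k),\qquad z_{k+1}:=z_k+b_k-a_k.}
\]
The map $z_k\mapsto z_{k+1}$ is firmly nonexpansive, and $(z_k)$ converges to a fixed point $z_\infty$ \cite{LM}. Put
\[
u_k:=z_k-a_k\in N_A(a_k),\qquad w_k:=2a_k-z_k-b_k\in N_B(b_k),
\]
\[
\delta_k:=z_k-z_{k+1}=a_k-b_k=u_k+w_k,\qquad\eps_k:=\|\delta_k\|.
\]
The cone $U:=\{u\mid\ip u{b-a}\ge0\ \forall a\in A,\,b\in B\}$ equals $N_A(c)\cap(-N_B(c))$ for every $c\in C$. Passing to the limit gives $z_\infty=c_\infty+u_\infty$, where $c_\infty:=\lim a_k=\lim b_k\in C$ and $u_\infty\in U$. For $c\in C$, direct expansion gives
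\begin{equation}\label{gap}
\ip{u_k}{a_k-c}+\ip{w_k}{b_k-c}=\ip{\delta_k}{z_k-c}-\eps_k^2,
\end{equation}
and both terms on the left are nonnegative. Consequently,
\begin{equation}\label{DRdescent}
\|z_k-c-u\|^2-\|z_{k+1}-c-u\|^2\ge\eps_k^2+2\ip u{b_k-a_k}\qquad(c\in C,\ u\in U).
\end{equation}
In particular, $(z_k)$ is Fej\'er monotone with respect to $C+U$.

If $u_\infty\ne0$, the last term of \eqref{DRdescent} will give the same gain as in Theorem~\ref{disjoint}. The other case needs no algebraic structure at all.

\begin{proposition}\label{apex}
For arbitrary closed convex sets $A,B$ with $A\cap B\ne\varnothing$, if $u_\infty=0$, then $(z_k)$ converges linearly.
\end{proposition}

\begin{proof}
If some $\eps_k=0$, the sequence is eventually constant; so assume that all $\eps_k>0$. We first show that $\|u_k\|\lesssim\eps_k$. If not, then along a subsequence $\eps_k/\|u_k\|\to0$ and $u_k/\|u_k\|\to e$, a unit vector. Then $w_k/\|u_k\|\to-e$, so $e\in N_A(c_\infty)\cap(-N_B(c_\infty))=U$. Hence $\ip e{z_k}$ is nondecreasing in $k$, and $\ip e{z_k}\le\ip e{c_\infty}\le\ip e{b_k}$. This gives $\ip e{u_k}\le\ip e{b_k-a_k}\le\eps_k$. Dividing by $\|u_k\|$ and passing to the limit yields $1\le0$, which is absurd.

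Thus $u_k$, $w_k$, $z_k-a_k$ and $z_k-b_k$ are all $O(\eps_k)$. Firm nonexpansiveness gives $\|\delta_k-\delta_{k+1}\|^2\le\eps_k^2-\eps_{k+1}^2$, so $(\eps_k)$ is nonincreasing. Let $k=j+l$ with $l\ge1$. Adding the inequalities $\ip{u_k}{a_j-a_k}\le0$ and $\ip{w_k}{b_j-b_k}\le0$, we find a constant $M$, independent of $j$ and $l$, with
\[
\sum_{i=j}^{k-1}\ip{\delta_k}{\delta_i}=\ip{\delta_k}{z_j-z_k}\le M\eps_j^2.
\]
For $j\le i<k$, the Cauchy--Schwarz inequality gives $\|\delta_k-\delta_i\|^2\le l(\eps_j^2-\eps_k^2)$. Hence $2\ip{\delta_k}{\delta_i}\ge2\eps_k^2-l(\eps_j^2-\eps_k^2)$, and therefore
\[
\eps_{j+l}^2\le\frac{l^2+2M}{l^2+2l}\,\eps_j^2.
\]
Fixing $l>M$ shows that $(\eps_k)$ decays geometrically. So does $\|z_k-z_\infty\|\le\sum_{j\ge k}\eps_j$.
\end{proof}

Convexity of the defining polynomials is used only through the following lemma.

\begin{lemma}\label{normal}
Let $A$ be a basic semi-algebraic convex set, let $C\subseteq A$ be closed and convex, and let $\hat c\in\ri C$. Then $N_A(\hat c)$ is polyhedral, and for bounded $a\in A$ and $u\in N_A(a)$,
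\[
\di(u,N_A(\hat c))\lesssim\di(a,C)+\ip u{a-\hat c}.
\]
\end{lemma}

\begin{proof}
Let $L$ be the affine hull of $A$. Discard the defining polynomials that vanish on $A$, and hence on $L$. The remaining $g_j$ define $A$ within $L$, and by averaging there is $\hat a\in A$ at which all of them are negative. By the Karush--Kuhn--Tucker theorem, $N_A(a)$ consists of the vectors
\[
u=\xi+\textstyle\sum_j\lambda_j\nabla g_j(a),\qquad\xi\perp L-L,\quad\lambda_j\ge0,\quad\lambda_jg_j(a)=0.
\]
In particular it is polyhedral. By convexity, $\ip u{a-y}\ge\sum_j\lambda_j|g_j(y)|$ for $y\in A$. Taking $y=\hat a$ shows that the $\lambda_j$ are bounded. Taking $y=\hat c$ shows that $\lambda_j\lesssim\ip u{a-\hat c}$ whenever $g_j(\hat c)<0$.

If $g_j(\hat c)=0$, then $g_j$ attains its maximum over $C$ at a relative interior point, so it is constant on $C$. By Fact~\ref{rigid}, $\nabla g_j(P_Ca)=\nabla g_j(\hat c)$, and so $\|\nabla g_j(a)-\nabla g_j(\hat c)\|\lesssim\di(a,C)$. Hence $\xi+\sum_{g_j(\hat c)=0}\lambda_j\nabla g_j(\hat c)\in N_A(\hat c)$ is as close to $u$ as claimed.
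\end{proof}

\begin{theorem}[Douglas--Rachford convergence rate]\label{DR}
Let $A,B\subseteq\RR^n$ be defined by convex polynomials of degree at most $d$, with $A\cap B\ne\varnothing$. Then $(z_k)$ and $(a_k)$ converge at the rate $k^{-1/(d^{n-1}-2)}$. In particular, they converge linearly if $d^{n-1}\le2$.
\end{theorem}

\begin{proof}
Since $P_A$ is nonexpansive, it suffices to treat $(z_k)$. By Proposition~\ref{apex} we may assume $u_\infty\ne0$. Put
\[
F:=C+u_\infty,\qquad H:=c_\infty+u_\infty^\perp,\qquad\theta_k:=\di^2(z_k,F)-\di^2(z_{k+1},F).
\]
The hyperplane $H$ separates $A$ from $B$, so it contains $C$, and
$\ip{u_\infty}{b_k-a_k}=\|u_\infty\|\big(\di(a_k,H)+\di(b_k,H)\big)$.
Use \eqref{DRdescent} with $u=u_\infty$ and $c+u_\infty=P_Fz_k$. Together with Proposition~\ref{depth}, it gives
\[
\rho_k:=\di(a_k,C)+\eps_k\lesssim\theta_k^{1/q}.
\]
Fix $\hat c\in\ri C$. By \eqref{gap}, both $\ip{u_k}{a_k-\hat c}$ and $\ip{w_k}{b_k-\hat c}$ are $O(\eps_k)$. Apply Lemma~\ref{normal} to $A$ and to $B$. Since $\|u_k+w_k\|=\eps_k$, we find that $u_k$ is within $O(\rho_k)$ of each of the polyhedral cones $N_A(\hat c)$ and $-N_B(\hat c)$. By Fact~\ref{linreg}, $\di(u_k,U)\lesssim\rho_k$. Hence $\di(z_k,C+U)\lesssim\rho_k$.

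For $y\in C+U$, Fej\'er monotonicity gives $\|z_k-z_\infty\|\le\|z_k-y\|+\|z_\infty-y\|\le2\|z_k-y\|$. As $z_\infty\in F$, we conclude that
\[
\di(z_k,F)\le\|z_k-z_\infty\|\le2\di(z_k,C+U)\lesssim\theta_k^{1/q}.
\]
Fact~\ref{rate} completes the proof.
\end{proof}

\section{Examples and remarks}\label{s:ex}

One chain of inequalities shows that all the rates above are attained. Chains of this type are the standard examples for {\L}ojasiewicz exponents; see \cite{Kollar} and \cite[Example 3.1]{BLY}. Here we also need to control the actual iterates. For $n=2$, compare \cite[Example 5.6]{BLY} and \cite{BDNP}; the tangency argument below also appears in \cite{OSW}.

\begin{example}\label{chain}
Let $n,d\ge2$, and put
\[
B:=\{\xi\in\RR^n\mid|\xi_{j+1}|^d\le\xi_j,\ j=1,\dots,n-1\},\qquad\Gamma(s):=(s^{d^{n-1}},\dots,s^d,s).
\]
The set $B$ is closed and convex and has degree at most $d$. For even $d$ it is defined by convex polynomials. It lies in $\{\xi_1\ge0\}$ and meets $\{\xi_1\le0\}$ only at $0$. For $s>0$, the point $\Gamma(s)\in B$ is at distance $s^Q$ from $\{\xi_1\le0\}$ and at distance at least $s$ from $0$. So the exponent $1/Q$ in Theorem~\ref{holder} is optimal.
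\end{example}

Write $\Gamma(s;\lambda)$ for $\Gamma(s)$ with its first coordinate replaced by $\lambda$.

\begin{lemma}\label{curve}
For $s>0$ and $\lambda\ge0$ there is $\sigma\in\,]0,s[$ such that
\[
P_B\Gamma(s;-\lambda)=\Gamma(\sigma)\qquad\text{and}\qquad s-\sigma\le Q(\lambda+\sigma^Q)\sigma^{Q-1}.
\]
\end{lemma}

\begin{proof}
Let $y:=\Gamma(s;-\lambda)$, and let $b:=\Gamma(\sigma)$ with $0<\sigma\le s$. All constraints are active at $b$. Their gradients $\zeta_j:=d\,b_{j+1}^{d-1}e_{j+1}-e_j$ lie in $N_B(b)$ and are orthogonal to $\Gamma'(\sigma)$. Define
\[
\mu_n:=0,\qquad\mu_{j-1}:=\frac{\mu_j+y_j-b_j}{d\,b_j^{d-1}}\quad(j=n,\dots,2).
\]
These are nonnegative continuous functions of $\sigma$ that vanish at $\sigma=s$, and $\mu_1\to\infty$ as $\sigma\downarrow0$. So $\mu_1=\lambda+\sigma^Q$ for some $\sigma\in\,]0,s[$. For this $\sigma$, comparing coordinates gives $y-b=\sum_{j<n}\mu_j\zeta_j\in N_B(b)$. Thus $b=P_By$. Dropping the nonnegative terms with $1<j<n$, we also obtain
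\[
0=\ip{y-b}{\Gamma'(\sigma)}\ge-(\lambda+\sigma^Q)Q\sigma^{Q-1}+(s-\sigma).\qedhere
\]
\end{proof}

\begin{theorem}[Sharpness]\label{sharp}
Let $n,d,m\ge2$, and let $B$ be as in Example~\ref{chain}.
\begin{enumerate}
\item[\rm(i)] If $C_1=\{\xi_1\le0\}$, $C_2=\dots=C_m=B$ and $x_0=\Gamma(1)$, then $k^{-1/(2Q-2)}\lesssim\|x_k-x_\infty\|$.
\item[\rm(ii)] If $Q>2$, $m=2$, $C_1=\{\xi_1\le-1\}$, $C_2=B$ and $x_0=\Gamma(1)$, then $x_{2k}\to0$ and $k^{-1/(Q-2)}\lesssim\|x_{2k}\|$.
\item[\rm(iii)] If $Q>2$, $A=\{\xi_1\le0\}$ and $z_0=\Gamma(1)$, then the Douglas--Rachford sequences for $A,B$ satisfy $k^{-1/(Q-2)}\lesssim\|a_k-c_\infty\|\le\|z_k-z_\infty\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $0<s_{k+1}<s_k$ and $s_k-s_{k+1}\le Ms_{k+1}^{p+1}$ for all $k$, with $p>0$. The mean value theorem gives $s_{k+1}^{-p}-s_k^{-p}\le pM$, and so $k^{-1/p}\lesssim s_k$. We apply this three times.

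(i) Here $x_\infty=0$. Lemma~\ref{curve} with $\lambda=0$ gives $x_{km}=\Gamma(s_k)$, with $s_k-s_{k+1}\le Qs_{k+1}^{2Q-1}$. Take $p=2Q-2$, and note that $\|x_k\|$ is nonincreasing and $\|x_{km}\|\ge s_k$.

(ii) The only point of $B$ nearest to $C_1$ is $0$, so $x_{2k}\to0$. Lemma~\ref{curve} with $\lambda=1$ gives $x_{2k}=\Gamma(s_k)$, with $s_k\le1$ and $s_k-s_{k+1}\le2Qs_{k+1}^{Q-1}$. Take $p=Q-2$.

(iii) Suppose that $z_k=\Gamma(s_k;\lambda_k)$ with $s_k,\lambda_k>0$, as holds for $k=0$. Then $a_k=\Gamma(s_k;0)$ and $2a_k-z_k=\Gamma(s_k;-\lambda_k)$. By Lemma~\ref{curve}, $b_k=\Gamma(s_{k+1})$. So $z_{k+1}=\Gamma(s_{k+1};\lambda_{k+1})$, where $\lambda_{k+1}=\lambda_k+s_{k+1}^Q$, and $s_k-s_{k+1}\le Q\lambda_{k+1}s_{k+1}^{Q-1}$. The $\lambda_k$ are bounded because $(z_k)$ converges, and $c_\infty=0$. Take $p=Q-2$.
\end{proof}

\begin{remark}[Sharpness for convex polynomials]
A non-affine convex polynomial has even degree. So for sets defined by convex polynomials, an odd bound $d\ge3$ may be replaced by $d-1$, and Theorem~\ref{sharp} settles the worst case in this class too. Placing Example~\ref{chain} in the first $\nu+1$ coordinates shows that Theorem~\ref{main}(iii) is sharp for $1\le\nu\le n-1$. Likewise, \cite[Example 3.1]{BLY} in the first $\min\{n,\nu\}$ coordinates shows that Theorem~\ref{errorbound} is sharp.
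\end{remark}

\begin{remark}[The planar examples of \cite{BLY}]
For $n=2$, Theorem~\ref{main} gives $k^{-1/(2d-2)}$. This is the rate found in \cite{BLY} by direct calculation for a disc tangent to a half-plane, for two tangent discs, and for the set $\{y^d\le x\}$ and a half-plane. Theorem~\ref{disjoint} accounts for the linear convergence found there for a disc and a disjoint half-plane. In the quadratic cases, \eqref{old} gives only $k^{-1/6}$.
\end{remark}

\section{Conclusion and open questions}

For closed convex sets of degree at most $d$ in $\RR^n$, with $n,d\ge2$, the optimal exponent of H\"olderian regularity is $1/d^{n-1}$, and the worst-case rate of cyclic projections is exactly $k^{-1/(2d^{n-1}-2)}$. For sets defined by convex polynomials of even degree $d$, the worst-case rate of the Douglas--Rachford algorithm is exactly $k^{-1/(d^{n-1}-2)}$ when $d^{n-1}>2$, so its exponent is more than twice as large. Two questions remain.
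\begin{itemize}
\item Theorem~\ref{DR} relies on the polyhedral normal cones of Lemma~\ref{normal}. What is the worst-case Douglas--Rachford rate for arbitrary convex sets of degree at most $d$?
\item Our constants come from compactness arguments. For rational data, how large can they be in terms of the size of the coefficients?
\end{itemize}

\end{document}
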